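\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathbb O}
\newcommand{\id}{\mathrm{id}}

\title[Submersions with totally geodesic fibres]{Submersions of pseudo-hyperbolic spaces\\ with totally geodesic fibres:\\ a proof by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of B\u adi\c toiu's theorem that every semi-Riemannian submersion of a pseudo-hyperbolic space with connected totally geodesic fibres is a Hopf submersion. Near one fibre, the other fibres are the graphs of a linear family of linear maps. The submersion condition gives two identities for this family, and these identify it with multiplication in a composition algebra. The proof treats all signatures and fibre dimensions at once. It uses no curvature equations, no algebraic topology and no classification of possible base spaces.
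\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an $(n+1)$-dimensional real vector space with a nondegenerate quadratic form $q(x)=\langle x,x\rangle$ having $l+1\ge2$ positive squares. The pseudo-hyperbolic space $H^n_l$ is the quadric $S=\{q=1\}$ with the metric induced by $-q$.

A \emph{semi-Riemannian submersion} is a surjective submersion with nondegenerate fibres whose differential preserves scalar products of horizontal vectors, that is, vectors normal to the fibres. Fibres and base always have positive dimension. Two such maps are \emph{equivalent} if they differ by isometries of the total spaces and of the bases.

\subsection*{The Hopf submersions}
A \emph{composition algebra} is a finite-dimensional unital real algebra with a nondegenerate quadratic form satisfying $q(ab)=q(a)q(b)$. Hurwitz's theorem \cite[Ch.~1]{SV} says that those of dimension at least $2$ are $\CC,\HH,\OO$, where $q$ is positive definite, and their split forms $\CC',\HH',\OO'$, where $q$ has neutral signature. Let $K$ be one of these, let $m\ge 1$, and put
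\begin{equation}\label{model}
E=K^{m+1},\qquad q(x)=q(x_0)+\sum_{i=1}^m\varepsilon_i\,q(x_i),\qquad \varepsilon_i=\pm1 .
\end{equation}
If $K$ is split, take all $\varepsilon_i=1$. If $K$ is associative, the Hopf submersion is the quotient of $S$ by the identity component of $\{a\in K:q(a)=1\}$, acting on the right. If $K$ is $\OO$ or $\OO'$, it is defined only for $m=1$, by
\begin{equation}\label{hopf}
(x_0,x_1)\longmapsto\Bigl(\tfrac12\bigl(q(x_0)-\varepsilon_1q(x_1)\bigr),\ x_1\bar x_0\Bigr).
\end{equation}
These are the standard examples with connected totally geodesic fibres; see \cite[\S3]{B2}. With $t$ the number of positive $\varepsilon_i$, they are
\[
\begin{array}{ll@{\qquad\quad}ll}
\CC:& H^{2m+1}_{2t+1}\to\CC H^m_t, & \CC':& H^{2m+1}_{m}\to\mathbb AP^m,\\[3pt]
\HH:& H^{4m+3}_{4t+3}\to\HH H^m_t, & \HH':& H^{4m+3}_{2m+1}\to\mathbb BP^m,\\[3pt]
\OO:& H^{15}_{8t+7}\to H^8_{8t}(-4), & \OO':& H^{15}_{7}\to H^8_4(-4).
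\end{array}
\]
Here $\mathbb AP^m$ and $\mathbb BP^m$ are the para-complex and para-quaternionic projective spaces. The fibres have dimension $\dim K-1$, and are negative definite exactly in the left column.

\begin{theorem}\label{main}
Let $U\subset H^n_l$ be open and connected, and let $\pi:U\to B$ be a semi-Riemannian submersion with totally geodesic fibres. Up to an isometry of $H^n_l$, the vertical distribution of $\pi$ is the restriction of that of a Hopf submersion. If $U=H^n_l$ and the fibres are connected, then $\pi$ is equivalent to that Hopf submersion.
\end{theorem}

The main theorem of \cite{B1} is a special case. (We quote the arXiv version of \cite{B1} in which negative definiteness is assumed in Theorem 1.1.)

\begin{corollary}[{\cite[Theorem 1.1]{B1}}]\label{cor}
A semi-Riemannian submersion of a pseudo-hyperbolic space with connected, totally geodesic, negative definite fibres of dimension at most $3$ is equivalent to $H^{2m+1}_{2t+1}\to\CC H^m_t$ or to $H^{4m+3}_{4t+3}\to\HH H^m_t$, where $0\le t\le m$.
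\end{corollary}

Sections \ref{geo}--\ref{end} prove these two statements. Section \ref{more} deduces Theorems 1.2--1.4 of \cite{B1}, with a necessary correction to two of their clauses.

\subsection*{Earlier proofs}
Round spheres were treated by Escobales \cite{E} and Ranjan \cite{R}, after work of Wong \cite{Wong} and Wolf \cite{Wolf} on isoclinic subspaces. Riemannian bases were treated by Magid \cite{M} and by B\u adi\c toiu and Ianu\c s \cite{BI}. The proof of Corollary \ref{cor} in \cite{B1} uses O'Neill's curvature equations to show that $B$ is isotropic. It then applies the classification of isotropic semi-Riemannian manifolds, these earlier results, and an equivalence criterion of Escobales.

The strongest previous result I know is the global statement of Theorem \ref{main}, due to B\u adi\c toiu \cite{B2}. Its proof also identifies the base first and proves equivalence afterwards. It uses the classification of special Osserman manifolds, homotopy sequences, parallelizability, Clifford representations, and the cases settled in \cite{BI,E,R}. The Cayley planes have to be excluded separately.

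\subsection*{What is new}
The contribution is the proof, which determines the fibres directly and never has to identify $B$. Its key step is Lemma \ref{linear}. The local statement of Theorem \ref{main} comes at no extra cost. Beyond elementary facts about geodesics, the only theorem used is Hurwitz's, and Corollary \ref{cor} does not need even that.

Several ingredients have precedents. Writing parallel great spheres as graphs goes back to \cite{Wong,Wolf}. Identity (A) below is a form of Ranjan's Clifford module structure \cite{R}. The invariance of $hF$ in Lemma \ref{algebra} is the $J^2$-condition of Cowling, Dooley, Kor\'anyi and Ricci \cite{CDKR}. The passage from that condition to an algebra is known: see \cite{KR} in definite signature and \cite{GKMV} in general. We prove what we need from scratch.

\section{The fibres form a linear family}\label{geo}

Let $\pi$ be as in Theorem \ref{main}. Reverse the signs of both metrics, so that $U\subset S$ carries the metric $q$. Write $g(\xi)$ for the scalar square of a tangent vector $\xi$ of $B$.

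Extend $\pi$ to the open cone $C=\RR_{>0}U\subset E$ by $\pi(sx)=\pi(x)$. The subspace $F_x=\ker d\pi_x$ of $E$ is nondegenerate and contains $x$. Its dimension $d\ge2$ is one more than that of the original fibres. Let $P_x$ be the orthogonal projection onto $F_x$. We use three elementary facts.

First, the submersion condition and homogeneity give
\begin{equation}\label{sub}
g(d\pi_xw)=\frac{q(w)-q(P_xw)}{q(x)}\qquad(x\in C,\ w\in E).
\end{equation}

Second, geodesics of $S$ lie in planes through $0$. As the fibres are totally geodesic, the connected component through $x$ of a fibre of the extended map is an open subset of $F_x$. It is also closed in $C$. Hence
\begin{equation}\label{seg}
\text{$\pi$ and $y\mapsto F_y$ are constant on every segment in $C\cap F_x$ starting at $x$.}
\end{equation}

Third, a geodesic with horizontal initial velocity projects to a geodesic (cf.\ \cite[Ch.~7]{O}). Indeed, if $X$ is the horizontal lift of $X'$, Koszul's formula shows that $\nabla_XX$ is the horizontal lift of $\nabla_{X'}X'$. So horizontal lifts of geodesics are geodesics, and the claim follows by uniqueness. Now let $w\perp F_x$ and $\lambda=q(w)/q(x)$. The radial projection of $s\mapsto x+sw$ to $S$ is a geodesic with affine parameter $\int_0^s(1+\lambda \sigma^2)^{-1}d\sigma$. (For $\lambda=1,0,-1$ this is $\arctan s$, $s$, $\operatorname{artanh}s$.) Therefore, if the segment $[x,x+w]$ lies in $C$,
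\begin{equation}\label{geod}
\pi(x+w)=\exp_{\pi(x)}\bigl(\tau(\lambda)\,d\pi_xw\bigr),\qquad
\tau(\lambda)=\int_0^1\frac{d\sigma}{1+\lambda \sigma^2}.
\end{equation}

Fix $e\in U$, and put $F=F_e$ and $N=F^\perp$. Below, $a,b,c\in F$ and $h,k\in N$, and a star denotes the adjoint with respect to $\langle\,,\rangle$.

\begin{lemma}\label{linear}
There is a bilinear map $N\times F\to N$, written $(h,a)\mapsto ha=L_ha$, with $he=h$, such that
\begin{equation}\label{graph}
F_{a+ha}=\{b+hb:b\in F\}\qquad\text{for $(a,h)$ near $(e,0)$.}
\end{equation}
For all $a,h,k$ it satisfies
\begin{align}
q(ha)&=q(h)\,q(a),\tag{A}\\
q\bigl(L_h^*(ka)\bigr)&=q(L_h^*k)\,q(a).\tag{B}
\end{align}
\end{lemma}

\begin{proof}
For small $h$, the space $F_{e+h}$ is the graph of a linear map $T(h):F\to N$. Here $T$ is smooth, $T(0)=0$ and $T(h)e=h$. Define $L_h=dT_0(h)$. Then $ha$ is bilinear and $he=h$. Since (A) and (B) are polynomial identities, we may work with $(a,h)$ near $(e,0)$ throughout.

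By \eqref{seg}, $F_a=F$ and $\pi(a+T(h)a)=\pi(e+h)$. Evaluating and differentiating at $h=0$ gives
\[
\pi(a)=\pi(e),\qquad d\pi_a(ha)=d\pi_e(h).
\]
By \eqref{sub}, $q(ha)/q(a)=q(h)$, which is (A). Now \eqref{geod}, with $x=a$ and $w=ha$, reads
\begin{equation}\label{key}
\pi(a+ha)=\exp_{\pi(e)}\bigl(\tau(q(h))\,d\pi_eh\bigr).
\end{equation}
\emph{The right side does not depend on $a$.} Differentiating in $a$ shows that $F_{a+ha}$ contains the graph of $L_h$. Both have dimension $d$, so \eqref{graph} holds. Differentiating in $h$, in the direction $k$, shows that $d\pi_{a+ha}(ka)$ does not depend on $a$.

We compute the scalar square of this vector. Put $\rho=1+q(h)$ and define $G:F\to E$ by $Gb=b+hb$. By (A), $G^*G=\rho\,\id$, so $P_{a+ha}=GG^*/\rho$. For $w\in N$ we have $G^*w=L_h^*w$, hence $q(P_{a+ha}w)=q(L_h^*w)/\rho$. Since $q(a+ha)=\rho\,q(a)$, formula \eqref{sub} gives
\begin{equation}\label{metric}
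g\bigl(d\pi_{a+ha}(ka)\bigr)=\frac{q(k)}{\rho}-\frac{q\bigl(L_h^*(ka)\bigr)}{\rho^2\,q(a)} .
\end{equation}
Equating this with its value at $a=e$ gives (B).
\end{proof}

\section{The two identities}

\begin{lemma}\label{algebra}
There is a product on $F$ making $(F,q)$ a composition algebra with unit $e$, and there is an orthogonal decomposition $N=h_1F\oplus\dots\oplus h_mF$, such that
\[
q(h_i)=\pm1,\qquad (h_ia)b=h_i(ab).
\]
If $m\ge2$, the product is associative. If $F$ is indefinite, we can take all $q(h_i)=1$.
\end{lemma}

\begin{proof}
Define operators on $N$ by $R_ak=ka$ and $Q_h=L_hL_h^*$. Polarized in $k$, the identities $q(ka)=q(k)q(a)$ and (B) say that
\[
R_a^*R_a=q(a)\,\id,\qquad R_a^*Q_hR_a=q(a)\,Q_h .
\]
So $R_a$ commutes with $Q_h$ when $q(a)\neq0$, and then for all $a$ by linearity.

Let $q(h)\ne0$. By (A), $L_h^*L_h=q(h)\,\id$. Thus $L_h$ is injective, $hF$ is nondegenerate, and $Q_h/q(h)$ is the orthogonal projection onto $hF$. Consequently \emph{$hF$ and its orthogonal complement in $N$ are invariant under every $R_a$.}

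Choose $h_1,h_2,\dots$ successively, with $q(h_i)=\pm1$ and $h_i$ orthogonal to $h_1F,\dots,h_{i-1}F$. By the invariance just proved, this gives an orthogonal decomposition of $N$. If $F$ is indefinite and $q(h_i)=-1$, replace $h_i$ by $h_ia$ with $q(a)=-1$.

Invariance also lets every non-null $h$ define a bilinear product on $F$, by
\[
(ha)b=h(a\circ_hb).
\]
It has unit $e$, and $q(a\circ_hb)=q(a)q(b)$ by (A).

We claim that \emph{$\circ_h=\circ_k$ whenever $h,k$ are non-null and $hF\perp kF$.} Choose $s\ne0$ with $h+sk$ non-null, and let $c=a\circ_{h+sk}b$. Then
\[
h(a\circ_hb)+s\,k(a\circ_kb)=\bigl((h+sk)a\bigr)b=hc+s\,kc .
\]
Comparing components gives $a\circ_hb=c=a\circ_kb$, as claimed.

So all the $h_i$ define the same product, which we write $ab$. Let $m\ge2$ and $q(a)\ne0$. Then $h_1a$ is non-null and $(h_1a)F\subset h_1F$ is orthogonal to $h_2F$, so $h_1a$ defines this product too. Hence
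\[
h_1\bigl((ab)c\bigr)=\bigl((h_1a)b\bigr)c=(h_1a)(bc)=h_1\bigl(a(bc)\bigr).
\]
Non-null vectors span $F$, so the product is associative.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}\label{end}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K$ be the algebra of Lemma \ref{algebra}. By Hurwitz's theorem it is one of the six listed, and $m=1$ if it is $\OO$ or $\OO'$. The linear isometry
\[
(x_0,\dots,x_m)\longmapsto x_0+h_1x_1+\dots+h_mx_m
\]
identifies the model \eqref{model}, where $\varepsilon_i=q(h_i)$, with $E$. For $h=\sum h_iy_i$, the subspace \eqref{graph} becomes
\[
\{(b,\,y_1b,\dots,y_mb):b\in K\}.
\]
Near $e$, the Hopf submersion (extended to the cone) is constant on each such subspace. For associative $K$ this is its definition. For \eqref{hopf} it follows from $(yb)\bar b=q(b)y$.

The polynomial map $(a,h)\mapsto a+ha$ has the identity as its differential at $(e,0)$, so it has a real analytic local inverse. By \eqref{graph}, the distribution $x\mapsto F_x$ is therefore real analytic near $e$, and it agrees there with the Hopf distribution. Since $e$ and $\pi$ were arbitrary, both distributions are real analytic everywhere. As $C$ is connected, they agree on all of $C$. This is the first assertion.

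If $U=S$ and the fibres are connected, the two submersions have the same fibres, namely the leaves of their common vertical distribution. The induced bijection of the bases is a diffeomorphism, because both maps are surjective submersions. It is an isometry, because both metrics come from the same horizontal spaces.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $q$ is positive definite on $K$ and $2\le d\le4$. So $K$ is $\CC$ or $\HH$, and Theorem \ref{main} applies.

Let us check this without Hurwitz's theorem. In any composition algebra, polarizing $q(ab)=q(a)q(b)$ gives
\begin{equation}\label{cliff}
\langle xu,y\rangle=-\langle x,yu\rangle,\qquad (xu)v+(xv)u=-2\langle u,v\rangle x\qquad(u,v\perp1).
\end{equation}
In particular $u^2=-q(u)$, and if also $u\perp v$, then $uv=-vu$ is orthogonal to $1,u,v$. So $d=2$ gives $\CC$. If $d\ge3$, choose orthonormal $1,u,v$. Then $1,u,v,uv$ is an orthonormal basis, and \eqref{cliff} gives $(uv)v=-u$ and $(uv)u=v$. This is the multiplication table of $\HH$.
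\end{proof}

\section{The other theorems of \cite{B1}}\label{more}

\subsection*{Complex and quaternionic total spaces}
If $J$ is an orthogonal complex structure on $E$, the quotient $\theta:S\to S/S^1$ defines a complex pseudo-hyperbolic space. For $K=\HH$ or $\HH'$, take for $J$ right multiplication by the standard element $i$ with $i^2=-1$. The Hopf submersion then factors through $\theta$, giving
\begin{equation}\label{twistor}
\CC H^{2m+1}_{2t+1}\to\HH H^m_t,\qquad \CC H^{2m+1}_m\to\mathbb BP^m .
\end{equation}
The following consequences are also treated in \cite[\S6]{B2}.

\begin{theorem}\label{complex}
\textup{(a)} A semi-Riemannian submersion $\pi$ of $\CC H^n_s$ with connected, complex, totally geodesic fibres is equivalent to one of \eqref{twistor}.

\textup{(b)} There is no semi-Riemannian submersion of $\HH H^n_s$ with quaternionic fibres.
\end{theorem}

\begin{proof}
(a) The map $\pi\circ\theta$ is a semi-Riemannian submersion with connected fibres. Its spaces $F_x$ are $J$-invariant, and $d\ge4$. Near $\theta(x)$, the fibre of $\pi$ is swept out by the images of the $\theta$-horizontal geodesics from $x$ tangent to $F_x$. These geodesics lie in $F_x$, which is $S^1$-invariant. So near $x$ the fibre of $\pi\circ\theta$ is open in $S\cap F_x$. It is thus totally geodesic, and Sections \ref{geo}--\ref{end} apply.

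Since $J$ preserves $F$, $N$ and the graphs \eqref{graph}, we have $J(hb)=h(Jb)$. Put $u=Je$, so that $u\perp e$ and $q(u)=1$. Taking $b=e$ gives $Jh=hu$. Taking $h=h_1$ then gives $Jb=bu$. Thus $J$ is right multiplication by $u$ on $K^{m+1}$. Finally, taking $h=h_1a$ gives
\[
(ab)u=a(bu)\qquad(a,b\in K).
\]
Suppose $d>4$. Choose a non-null $a\perp 1,u$, and then a non-null $b\perp1,u,a,au$. By \eqref{cliff}, $bu\perp1,a$, and
\[
(ab)u=-(ba)u=(bu)a=-a(bu).
\]
This is a contradiction, since $q(a(bu))\neq0$. Hence $d=4$.

Choose $v\perp1,u$ with $q(v)=\pm1$. The basis $1,u,v,uv$ identifies $K$ with $\HH$ or $\HH'$, and $u$ with $i$. The isometry in Section \ref{end} is now complex linear, so it descends to the required equivalence.

(b) Compose such a submersion with $S\to\HH H^n_s$ and extend to the cone. Then $d\ge8$, and the spaces $F_x$ are invariant under two anticommuting orthogonal complex structures $I,J$ of $E$. We recall the standard reason why the fibres are totally geodesic. The second fundamental form $\alpha$ in $E$ of an extended fibre is $I$-linear and $J$-linear in each argument. So $IJ\alpha(X,Y)=\alpha(IX,JY)=JI\alpha(X,Y)$, and $\alpha=0$. The argument in (a) now gives $d=4$, a contradiction.
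\end{proof}

Part (b) contains \cite[Theorem 1.4]{B1}. Part (a) contains \cite[Theorem 1.3(A)]{B1}, since only the first family in \eqref{twistor} has negative definite fibres.

\subsection*{Hypotheses on the base}
The remaining clauses of \cite[Theorems 1.2 and 1.3]{B1} assert that only the examples with $K\in\{\CC,\HH,\OO\}$ occur if $B$ is definite or isotropic. \emph{Isotropic} means that the isometries fixing any point act transitively on the nonzero tangent vectors there of each given scalar square.

\begin{proposition}\label{base}
If $K$ is split, the base of the Hopf submersion is indefinite. It is isotropic if and only if $m=1$.
\end{proposition}

\begin{proof}
The tangent space $N\cong K^m$ has neutral signature. If $m=1$, formula \eqref{hopf} identifies the base with $H^8_4(-4)$, with $H^4_2(-4)$, or, for $K=\CC'$, with the connected double cover of $H^2_1(-4)$. These are isotropic by Witt's extension theorem; in the last case, isometries lift to the cover.

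Let $m\ge2$. By \eqref{key}, an isometry of $B$ fixing $\pi(e)$ acts in the chart $h\mapsto\pi(e+h)$ as a linear isometry of $N$. By \eqref{metric} with $a=e$, it preserves the function $(h,k)\mapsto q(L_h^*k)$. So the rank of the quadratic form $k\mapsto q(L_h^*k)$ depends only on the orbit of $h$.

Choose $u\perp1$ in $K$ with $q(u)=-1$. The vectors $h=h_1+h_2u$ and $h'=h_1(1+u)$ are nonzero and null. The map $L_h$ is injective, so $L_h^*$ is onto and the rank is $d$. But $L_{h'}(1-u)=0$, so the rank for $h'$ is less than $d$. Hence $B$ is not isotropic.
\end{proof}

Thus the clauses for a definite base, \cite[Theorems 1.2(B) and 1.3(C)]{B1}, hold as stated. The clauses for an isotropic base, Theorems 1.2(A) and 1.3(B), hold when the fibres are negative definite. Without that assumption they have exceptions, and Proposition \ref{base} determines them exactly. They are the three split Hopf submersions with $m=1$ (compare \cite{B2}) and, in the complex case, $\CC H^3_1\to H^4_2(-4)$.

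\end{document}
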